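\documentclass[aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bx}{\bm{x}}

\begin{document}
\title{Three cavities to detect and six to weigh the massive scalar mode\\ in levitated sensor detectors of gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Many modified theories of gravity predict a massive scalar polarization of gravitational waves, and it has been suggested that several levitated sensor detectors at one site could help to identify it. We determine what such a site requires when nothing is known about the directions, waveforms or strengths of the tensor and scalar waves. The layout of the cavities, their lengths and the number of sensors in each are arbitrary. Detecting the scalar mode takes at least three cavities, and three suffice if and only if they are mutually orthogonal and cross at one point. Measuring its mass $m$ takes at least six, and six suffice if and only if they cross at one point along the diagonals of a regular icosahedron. This array gives $m$ in closed form from the ratio of two signals, without a source position or an arrival time. We also prove that in any array a linear channel which cancels all tensor and massless scalar waves responds to the mass at order $m^{4}$ at best, and that the icosahedral array attains this order. We realize the required channels with finitely many sensors, up to an explicit error that falls factorially with their number, and compute the transition probabilities of the corresponding collective modes for periodic and aperiodic signals.
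\end{abstract}
\maketitle

\section{Introduction}

The direct observation of gravitational waves (GWs) \cite{first} has made their polarization content a test of general relativity (GR). A metric theory can have up to six polarizations \cite{Eardley}, of which GR keeps the two tensor ones. In $f(R)$ gravity and in massive Horndeski theories there is also a scalar mode of mass $m$. It travels more slowly than light and strains a detector both across and along its direction of propagation \cite{MN,HGL}.

The usual way to look for this mode is to combine distant interferometers into a null stream, which cancels the tensor waves from one known or fitted sky position \cite{GT,Hagihara}. The levitated sensor detector (LSD) \cite{AG,Aggarwal} offers another route. Its test mass is a dielectric particle held at an antinode of an optical cavity, with a trap frequency that can be tuned up to about $300$ kHz. The cavities are only $1$--$100$ m long, so several can be built at one site, and each can hold several sensors \cite{AG}.

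Das and Saha \cite{DS} proposed to exploit this. They treated the sensor as a quantum oscillator and computed first-order transition probabilities for tensor and longitudinal scalar waves in the long-wavelength limit. In their scheme a network first locates the source, several cavity orientations then isolate the scalar mode, and the mass is inferred from a delay or a frequency shift relative to the tensor signal. Laeuger \emph{et al.} \cite{Laeuger} have since derived the gauge-independent response of one sensor to a normally incident tensor wave, analytically to first order in the ratio of cavity length to wavelength and numerically beyond.

Some relevant facts are known for other compact detectors. The trace of the tidal tensor vanishes for every wave of GR, which makes the monopole mode of a resonant sphere a scalar detector \cite{Bianchi,MN}. Boyle \cite{Boyle} showed that six one-arm detectors along the diagonals of an icosahedron have isotropic sensitivity and measure the whole strain tensor at a point, including its trace. He works in the long-wavelength limit and notes that his reconstruction of the wave fails when two waves of the same frequency arrive from different directions. The trace alone does not give the mass. To our knowledge it has not been determined which arrays can separate the scalar mode from an arbitrary tensor background, or whether any can measure its mass without assuming a single source.

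In this paper we answer both questions for arrays of straight cavities. We show that the sensors in a cavity determine the strain along its axis, and we classify all combinations of such data that vanish in GR. It follows that three cavities are needed to detect the scalar mode and six to measure its mass, and that the minimal layout is unique in each case. No long-wavelength approximation is made. That three orthogonal arms measure the trace is of course classical. The new results are the lower bounds and their equality cases, the mass formula (\ref{mass}), the $m^4$ law of Theorem~\ref{thm2}, and the realization with finitely many sensors.

The paper is organized as follows. In section II we find the force on a sensor for an arbitrary wave and invert it. In section III we construct the scalar channels and state the main results. We quantize the sensors in section IV, obtain the transition probabilities in section V, and discuss the scope of the results in section VI. The proofs of the two theorems are in Appendix~\ref{AppA}, and the error bounds are derived in Appendix~\ref{AppB}. We set $\hbar=c=1$.

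\section{Geometry of the LSD and the force of GW on its sensors}

We consider one Fourier component $e^{-i\Omega t}$, $\Omega>0$, of a weak metric perturbation and use the synchronous gauge
\begin{equation}
ds^2=-dt^2+(\delta_{ab}+h_{ab})\,dx^a dx^b .
\end{equation}
Free masses then stay at fixed coordinates, $t$ is their proper time, and $h_{ab}=2R_{0a0b}/\Omega^2$ is gauge invariant. As in \cite{AG,Laeuger}, the mirrors are free at the frequency $\Omega$, the sensors do not appreciably disturb the standing wave, and only their axial motion is read out. We describe the light by geometric optics.

Let the cavity lie along the unit vector $\bn$, with the input mirror at $s=0$ and a perfectly reflecting end mirror at $s=L$. We call $h(s)=n^an^bh_{ab}$, evaluated on the axis, the \emph{profile} of the wave. Write the phases of the forward and backward beams as $\omega_L(\pm s-t+u_\pm)$, where $\omega_L$ is the laser frequency. To first order the eikonal equation is $(\partial_t\pm\partial_s)u_\pm=h/2$, or
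\begin{equation}
u_\pm'=\pm\left(i\Omega u_\pm+\tfrac12 h\right),\qquad u_-(L)=u_+(L),\qquad u_+(0)=r\,u_-(0).
\label{eikonal}
\end{equation}
The last condition holds for a cavity on resonance whose input mirror has amplitude reflectivity $0\le r<1$. A fraction $r$ of the forward amplitude is then reflected light, and the rest comes unperturbed from the laser. The solution is
\begin{align}
u_+(s)&=r e^{i\Omega s}u_-(0)+\frac12\int_0^s e^{i\Omega(s-s')}h(s')\,ds',\qquad
u_-(s)=e^{i\Omega(L-s)}u_+(L)+\frac12\int_s^L e^{i\Omega(s'-s)}h(s')\,ds',\nonumber\\
u_-(0)&=\frac{e^{i\Omega L}}{1-re^{2i\Omega L}}\int_0^L\cos[\Omega(L-s')]\,h(s')\,ds' .
\label{solution}
\end{align}
An antinode is a point of fixed phase difference between the two beams. The antinode at $s$ is therefore displaced by
\begin{equation}
X(s)=\tfrac12\,[u_-(s)-u_+(s)],
\label{X}
\end{equation}
and a sensor of mass $m_{\rm S}$ trapped there at frequency $\omega$ is driven by the force $m_{\rm S}\omega^2X(s)$.

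Put $\gamma=(1+r)/(1-r)$. For a uniform profile, (\ref{X}) gives $X=\frac12h\,(L-s)(1+i\gamma\Omega L)$ to first order in $\Omega L$. This agrees with Eq.~(14) of \cite{Laeuger} for a resonant cavity, and its leading term is the result of \cite{AG}.

The map from $h$ to $X$ has a simple inverse. With $Y=(u_++u_-)/2$, Eq.~(\ref{eikonal}) becomes $X'=-i\Omega Y-h/2$ and $Y'=-i\Omega X$, with $Y(0)=\gamma X(0)$ and $X(L)=0$. Hence
\begin{equation}
h(s)=-2X'(s)-2i\gamma\Omega X(0)-2\Omega^2\int_0^sX(s')\,ds' .
\label{inverse}
\end{equation}
The sensors of a cavity thus depend on the wave only through its profile, and a dense enough row of them determines the profile.

\section{Separation of the scalar mode by an LSD array}

\subsection{Waves, arrays and channels}

Let $\T$ be the space of finite sums of tensor waves $e_{ab}e^{i\bk\cdot\bx}$, with $|\bk|=\Omega$ and $e_{ab}$ transverse and traceless. The scalar mode perturbs the metric by $\varphi\,\eta_{\mu\nu}$, where $(\Box-m^2)\varphi=0$ \cite{MN,HGL}. Adding $\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ with $\xi_0=i\varphi/2\Omega$ and $\xi_a=\partial_a\varphi/2\Omega^2$ brings it to the synchronous gauge, where a plane wave is
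\begin{equation}
h_{ab}=\left(\delta_{ab}-\frac{k_ak_b}{\Omega^2}\right)\varphi,\qquad \varphi\propto e^{i\bk\cdot\bx},\qquad k^2=(1-\epsilon)\Omega^2,\qquad \epsilon=\frac{m^2}{\Omega^2}.
\label{scalar}
\end{equation}
Its breathing amplitude is $\varphi$ and its longitudinal amplitude is $\epsilon\varphi$. For $0\le m<\Omega$ let $\Sm_m$ be the space of finite sums of such waves.

A single cavity cannot tell these two kinds of wave apart. The profile of (\ref{scalar}) is proportional to $(1-q^2/\Omega^2)e^{iqs}$, with $q=\bk\cdot\bn$. A tensor wave of the same amplitude, travelling at the angle $\arccos(q/\Omega)$ to the axis and plus-polarized along its projection, has exactly the same profile. This is so even when the scalar wave travels along the cavity.

An \emph{array} is a set of $N$ closed segments $I_1,\dots,I_N$ of positive length on distinct lines, with directions $\bn_j$ and profiles $h_j$. A \emph{junction} is a point common to two or more segments. A \emph{channel} is a linear functional
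\begin{equation}
W[h]=\sum_{j=1}^N\langle w_j,h_j\rangle ,
\end{equation}
where $w_j$ is a complex distribution supported in $I_j$, which may depend on $\Omega$. This includes every linear combination of sensor readings, with arbitrary filters and delays, as well as derivatives of the profiles. A channel is \emph{null} if it vanishes on $\T$, and \emph{trivial} if it vanishes for every smooth field $h_{ab}$.

We say that an array \emph{detects} the scalar mode if some null channel is nonzero on some $\Sm_m$. It \emph{weighs} the scalar mode if, for at least one pair of masses $m\neq m'$, some null channel vanishes on $\Sm_m$ but not on $\Sm_{m'}$.

\subsection{The orthogonal and icosahedral arrays}

Suppose that three orthogonal cavities cross at the origin, and evaluate their profiles there. The channel $\mathsf S=\frac13\sum_jh_j=\frac13\tr h$ is null, and on $\Sm_m$ it equals $(2+\epsilon)\varphi(\bm 0)/3$. It detects the scalar mode but cannot separate the mass from the amplitude.

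Now let six cavities cross at the origin along the diagonals of a regular icosahedron. The vertices of the icosahedron form a spherical $5$-design \cite{DGS}, so that
\begin{equation}
\frac16\sum_jn_j^an_j^b=\frac{\delta_{ab}}3,\qquad
\frac16\sum_jn_j^an_j^bn_j^cn_j^d=\frac{\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{15}.
\end{equation}
We form three averages of the profiles and their axial derivatives at the junction. For any plane wave, with $h_{ab}$ its value at the origin, they are
\begin{align}
\mathsf S&=\frac16\sum_jh_j=\frac13\tr h,\nonumber\\
\mathsf V_a&=\frac16\sum_jn_j^a\,h_j'=\frac{i}{15}\left(k_a\tr h+2h_{ab}k_b\right),\label{SVQ}\\
\mathsf Q&=\frac16\sum_jh_j''=-\frac1{15}\left(k^2\tr h+2k_ah_{ab}k_b\right).\nonumber
\end{align}
All three are null. For the wave (\ref{scalar}) we have $\tr h=(2+\epsilon)\varphi$ and $h_{ab}k_b=\epsilon\varphi k_a$, so $\mathsf Q=-\Omega^2(1-\epsilon)(2+3\epsilon)\varphi/15$. Define $\mathsf D=\mathsf S+5\mathsf Q/\Omega^2$. By linearity, every field in $\T+\Sm_m$ gives
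\begin{equation}
\mathsf S=\frac{2+\epsilon}{3}\,\varphi(\bm 0),\qquad \mathsf D=\epsilon^2\,\varphi(\bm 0).
\label{SD}
\end{equation}
The ratio $\eta=\mathsf D/\mathsf S=3\epsilon^2/(2+\epsilon)$ increases strictly from $0$ to $1$ with $\epsilon$. Whenever $\varphi(\bm 0)\neq0$, therefore,
\begin{equation}
m^2=\frac{\Omega^2}{6}\left(\eta+\sqrt{\eta^2+24\eta}\right).
\label{mass}
\end{equation}
This holds for any number of tensor and scalar waves from any directions. Vector modes do not affect it either, since for them $\tr h=k_ah_{ab}k_b=0$.

Equations (\ref{SVQ}) also cover other scalar polarizations. For breathing amplitude $A_b$ and longitudinal amplitude $A_l$,
\begin{equation}
\mathsf S=\frac{2A_b+A_l}{3},\qquad \bm{\mathsf V}=\frac{i\bk}{15}(2A_b+3A_l),\qquad \mathsf Q=-\frac{k^2}{15}(2A_b+3A_l).
\end{equation}
The purely longitudinal model of \cite{DS} has $A_b=0$, so $m^2=\Omega^2+5\mathsf Q/(3\mathsf S)$ for any superposition. If instead the scalar signal is known to be a single plane wave and $\mathsf Q\ne0$, then
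\begin{equation}
\frac{\bk}{k^2}=\frac{i\bm{\mathsf V}}{\mathsf Q}.
\label{direction}
\end{equation}
The same six cavities then give its direction, its mass and both of its amplitudes, whatever the tensor background.

\subsection{Optimality}

Our main result is that neither array can be made smaller or given another shape.

\begin{theorem}\label{thm1}
(a) An array with $N\le3$ detects the scalar mode if and only if it consists of three mutually orthogonal cavities with a common point. In every other array with $N\le3$, all null channels are trivial.

(b) An array with $N\le6$ weighs the scalar mode if and only if it consists of six cavities with a common point, directed along the diagonals of a regular icosahedron. In every other array with $N\le6$, a null channel that vanishes on $\Sm_m$ for even one $m$ is trivial.
\end{theorem}

The ``if'' parts have just been shown. For (b), the channel $\mathsf D-3\epsilon^2\mathsf S/(2+\epsilon)$ vanishes on $\T+\Sm_m$ and on no other $\Sm_{m'}$. The converses are proved in Appendix~\ref{AppA}.

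The failure of the other arrays is not confined to linear data analysis. A continuous functional on the space of $C^p$ profiles is a channel, so the Hahn--Banach theorem gives the following. In an array excluded by (a), the profiles of any smooth field are reproduced by a field in $\T$, to any prescribed accuracy in any $C^p$ norm. In an array excluded by (b), they are reproduced by a field in $\T+\Sm_m$, where $m$ can be chosen at will. No statistic with nonzero measurement error can then exclude GR in the first case, or any value of the mass in the second, without a prior restriction on the waves.

The mass enters (\ref{SD}) at order $m^4$, although the longitudinal amplitude is of order $m^2$. This is not a defect of the icosahedron.

\begin{theorem}\label{thm2}
In an array with any number of cavities, let $W$ be a channel that vanishes on $\T$ and on $\Sm_0$. There is a constant $C_W$ such that $|W[h]|\le C_W\,(m/\Omega)^4$ for every scalar plane wave (\ref{scalar}) of unit amplitude, every direction and every $0\le m<\Omega$.
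\end{theorem}

In particular, suppose two null channels obey $W_1=f(m)W_2$ on every $\Sm_m$, and $W_2$ is nonzero on $\Sm_0$. Applying the theorem to $W_1-f(0)W_2$ shows that $f(m)-f(0)=O(m^4)$. The channel $\mathsf D$ attains this order. Equation (\ref{direction}) does resolve $m^2$, but it assumes that the scalar signal has a single direction.

\subsection{Finitely many sensors}

By (\ref{solution}), a finite combination of sensor readings has bounded functions as its weights $w_j$. Lemma~\ref{lem2} below shows that the weights of a null channel are supported at the junctions. A finite set of sensors therefore has no nontrivial null channel, and $\mathsf S$ and $\mathsf D$ must be reached as limits. The convergence is very fast.

Take cavities with the same $L$ and $r$, and place $M\ge3$ sensors at distinct points of $[0,L)$ in each. Let $\widehat X$ be the polynomial of degree at most $M$ that matches the $M$ readings and vanishes at $s=L$. Substituting $\widehat X$ in (\ref{inverse}) gives estimates $\widehat{\mathsf S}$ and $\widehat{\mathsf D}$ that are linear in the readings. Let $h_*$ be the sum of the operator norms of the amplitudes of all plane waves present, and put
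\begin{equation}
z=\Omega L,\qquad C_M=\frac{M+1}2+\frac{z}{1-r}.
\end{equation}
We show in Appendix~\ref{AppB} that, for every $z$ and every position of the junction,
\begin{align}
|\widehat{\mathsf S}-\mathsf S|&\le\delta_{\mathsf S}\equiv2C_Mh_*\frac{z^M}{M!}\left(1+\frac{\gamma z+z^2}{M+1}\right),\nonumber\\
|\widehat{\mathsf D}-\mathsf D|&\le\delta_{\mathsf D}\equiv\delta_{\mathsf S}+10\,C_Mh_*\left(\frac{z^{M-2}}{(M-2)!}+\frac{z^M}{M!}\right).
\label{bounds}
\end{align}
For $L=10$ m, $\Omega/2\pi=100$ kHz, finesse $10$ ($r\simeq0.73$) and $M=6$, these bounds are below $10^{-12}h_*$ and $3\times10^{-7}h_*$.

Theorem~\ref{thm1} also applies to such limits. Call a sequence of channels \emph{stable} if $|W_M[h]|\le C\max_j\|h_j\|_{C^p}$ with $C$ and $p$ independent of $M$. With the sensors at Chebyshev points, $\widehat{\mathsf S}$ and $\widehat{\mathsf D}$ are stable (Appendix~\ref{AppB}). In an excluded array, a stable sequence that tends to zero on $\T$ in case (a), or on $\T+\Sm_m$ in case (b), tends to zero on every field. To see this, approximate the field in the $C^p$ norm as above and use the uniform bound.

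\section{Quantum mechanics of the array-GW interaction}

Let all sensors have mass $m_{\rm S}$ and be tuned to the same frequency $\omega$. We neglect damping and heating during the signal. A sensor with axial displacement $x_i$ moves in the potential $\frac12m_{\rm S}\omega^2(x_i-X_i(t))^2$. Writing $x_i=x_{\rm zp}(a_i+a_i^\dagger)$ with $x_{\rm zp}=(2m_{\rm S}\omega)^{-1/2}$, and omitting a multiple of the identity, we obtain
\begin{equation}
\mathcal H=\sum_i\left[\omega\,a_i^\dagger a_i-\sqrt{\frac{m_{\rm S}\omega^3}{2}}\;X_i(t)\,(a_i+a_i^\dagger)\right].
\label{H}
\end{equation}

We have also omitted terms of order $hx_i^2$ and $hp_i^2$. These are the terms retained in \cite{DS}, where the trap is centred at zero geodesic deviation, and they drive two-phonon transitions at $\Omega=2\omega$. The trap is in fact centred a distance of order $L$ from the end mirror. This produces the linear term in (\ref{H}) and the resonance at $\Omega=\omega$ on which the LSD is based \cite{AG}. For equal strain and $\gamma z\lesssim1$, its excitation probability is larger by a factor of order $(L/x_{\rm zp})^2$. This exceeds $10^{24}$ for a silica sphere of radius $150$ nm at $100$ kHz in a $10$ m cavity.

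The forced oscillator is exactly solvable \cite{CN}, as has been used for resonant GW detectors in \cite{Tobar}. In the interaction picture the commutator of the perturbation at two times is a number. Up to a phase, the evolution operator is therefore
\begin{equation}
\prod_i\exp\left(\alpha_ia_i^\dagger-\alpha_i^*a_i\right),\qquad
\alpha_i=i\sqrt{\frac{m_{\rm S}\omega^3}{2}}\;\widetilde X_i(\omega),\qquad
\widetilde X_i(\omega)=\int dt\,e^{i\omega t}X_i(t).
\end{equation}
To a finite combination of readings $\widehat W=\sum_i\beta_iX_i$, with its weights evaluated at $\Omega=\omega$, we associate the collective mode
\begin{equation}
A_W=\frac1{\|\beta\|}\sum_i\beta_ia_i,\qquad \|\beta\|^2=\sum_i|\beta_i|^2,\qquad [A_W,A_W^\dagger]=1 .
\end{equation}
The wave displaces this mode by $\sum_i\beta_i\alpha_i/\|\beta\|$. The modes built from $\widehat{\mathsf S}$ and $\widehat{\mathsf D}$ are thus left undisturbed by every wave of GR, up to the errors (\ref{bounds}).

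\section{Probabilities for GW-induced transitions}

The matrix elements of the displacement operator give, for $n'\ge n$ and to all orders in the drive,
\begin{equation}
P_{n\to n'}=P_{n'\to n}=\frac{n!}{n'!}\,e^{-\bar N}\bar N^{\,n'-n}\left[{\rm L}_n^{(n'-n)}(\bar N)\right]^2,\qquad
\bar N=\frac{m_{\rm S}\omega^3}{2\|\beta\|^2}\Big|\sum_i\beta_i\widetilde X_i(\omega)\Big|^2 ,
\label{P}
\end{equation}
where ${\rm L}_n^{(\cdot)}$ is a generalized Laguerre polynomial. From the ground state the distribution is Poissonian, and $\bar N=-\ln P_{0\to0}$.

\subsection{Periodic GW}

Let the field ${\rm Re}(h_{ab}e^{-i\omega t})$, with $h\in\T+\Sm_m$, drive the sensors in steady state for a whole number of periods of total duration $\tau$. Then $\widetilde X_i=\tau X_i/2$, and (\ref{SD}) gives
\begin{equation}
\bar N_{\mathsf S}=\frac{m_{\rm S}\omega^3\tau^2}{8\|\beta_{\mathsf S}\|^2}\left|\frac{2+\epsilon}{3}\varphi(\bm0)+e_{\mathsf S}\right|^2,\qquad
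\bar N_{\mathsf D}=\frac{m_{\rm S}\omega^3\tau^2}{8\|\beta_{\mathsf D}\|^2}\left|\epsilon^2\varphi(\bm0)+e_{\mathsf D}\right|^2 ,
\label{N}
\end{equation}
with $|e_{\mathsf S}|\le\delta_{\mathsf S}$ and $|e_{\mathsf D}|\le\delta_{\mathsf D}$. Up to these errors, tensor waves excite neither mode, a massless scalar excites only the first, and a massive scalar excites both. The ratio needed in (\ref{mass}) is then fixed by two ground-state survival probabilities,
\begin{equation}
\eta=\frac{\|\beta_{\mathsf D}\|}{\|\beta_{\mathsf S}\|}\left(\frac{\ln P^{\mathsf D}_{0\to0}}{\ln P^{\mathsf S}_{0\to0}}\right)^{1/2}.
\label{etaP}
\end{equation}
The tensor and scalar waves may have the same frequency here, which is the case singled out as the more difficult one in \cite{DS}.

\subsection{Aperiodic GW}

For a burst only the Fourier component at the trap frequency enters (\ref{P}). Provided $\omega>m$, Eq.~(\ref{N}) holds with $\tau\varphi(\bm0)/2$ replaced by $\widetilde\varphi(\bm0,\omega)$, and with the errors computed from the Fourier amplitudes in the same way. For example, the burst $\varphi(\bm0,t)=\varphi_0e^{-(t-t_s)^2/\tau_s^2}\cos\Omega_s(t-t_s)$ has
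\begin{equation}
|\widetilde\varphi(\bm0,\omega)|=\frac{\sqrt\pi}{2}\,|\varphi_0|\tau_s\left[e^{-(\omega-\Omega_s)^2\tau_s^2/4}+e^{-(\omega+\Omega_s)^2\tau_s^2/4}\right].
\end{equation}
This factor cancels in (\ref{etaP}), as it does for any waveform. The mass measurement needs neither a template nor the arrival of an associated tensor burst.

The two collective modes need not be orthogonal, so their phonon numbers cannot in general be counted in the same run. For a single burst one can instead measure each sensor by heterodyne detection. Starting from the ground state, this returns $\alpha_i$ plus independent complex Gaussian noise of unit variance. Both channels are then obtained at once, each with a root-mean-square error $\|\beta\|(2/m_{\rm S}\omega^3)^{1/2}$ in its Fourier amplitude.

\section{Discussion}

We have determined which small arrays of LSDs can identify a massive scalar mode without help from a network and without a model of the source. Three orthogonal cavities through one point detect it, six icosahedral cavities through one point measure its mass, and no other arrays of these or smaller sizes do so. The mass must be below the operating frequency, which at $100$ kHz corresponds to $4\times10^{-10}$ eV. Because of the $m^4$ law, the method is best suited to masses comparable to that frequency.

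The two tasks differ greatly in cost. Take $M=3$, sensors at $s=0,L/4,3L/4$, the junction at the midpoints, and $\gamma z\ll1$. At the midpoint $\widehat X'=(X_0-8X_1+8X_2)/3L$ and $\widehat X'''=(-32X_0+64X_1-64X_2)/L^3$. This gives $\|\beta_{\mathsf S}\|\simeq4.4/L$ for the orthogonal array and $\|\beta_{\mathsf D}\|\simeq390/(z^2L)$ for the icosahedral one. A single sensor at the input mirror measures strain with weight $2/L$. Detection thus costs about a factor of two in strain noise, while the mass channel is about $200/z^2$ times noisier. Weighing the scalar requires a loud signal and favours long cavities and high frequencies. Calibration and alignment errors, which we have not modelled, will add to the errors (\ref{bounds}).

The impossibility statements use only the fact that the output depends linearly on the axial strain along straight light paths. They therefore apply to other networks of optical links between free masses, with each link counted as a segment. They also apply, in a one-dimensional optical model, to plate-like sensors that restructure the cavity field \cite{LA}, although for those the inversion (\ref{inverse}) would have to be modified.

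These statements allow waves of unrestricted amplitude and angular distribution. A smaller array may still give statistical evidence if one assumes a single source or a bounded background. Likewise, Theorem~\ref{thm2} concerns exact cancellation, and does not cover approximate channels such as a finite-difference Laplacian of $\tr h$ over many junctions. Finding the best trade-off between noise and leakage under such assumptions remains open.

\appendix
\section{Classification of null channels}\label{AppA}

We first show that null channels are supported at junctions. We then describe them by polynomials, which proves Theorem~\ref{thm2}, and finally count the lines needed to produce those polynomials.

\subsection{Localization at the junctions}

A channel can be written $W[h]=\langle W_{ab},h_{ab}\rangle$, where $W_{ab}$ is the sum of the distributions $n_j^an_j^bw_j$ carried by the segments. Its symbol is $P_{ab}(\bk)=\langle W_{ab},e^{i\bk\cdot\bx}\rangle$. The channel is null exactly when the transverse traceless part of $P_{ab}$ vanishes on $|\bk|=\Omega$. Regarded as a source, $W_{ab}$ then does not radiate, and we can use the following standard property of nonradiating sources \cite{DW,CK}.

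\begin{lemma}\label{lem1}
Let $J$ be a distribution on $\mathbb R^3$ supported in a compact set $K$ with connected complement. If its Fourier transform vanishes on the sphere $|\bk|=\kappa>0$, then $J=(\nabla^2+\kappa^2)Z$ with $Z$ supported in $K$. If $K$ is finite, the part of $J$ at each point has a Fourier transform that vanishes on this sphere.
\end{lemma}

\noindent\emph{Proof.} Let $Z$ be the outgoing solution. Its far field is proportional to the Fourier transform of $J$ on the sphere, and so is zero. Rellich's lemma states that an outgoing solution of the Helmholtz equation outside a ball with zero far field vanishes there \cite{CK}. Since $Z$ is real analytic on the connected complement of $K$, it vanishes off $K$. If $K$ is finite, $Z$ splits into parts supported at single points, and each part of $J$ is $\nabla^2+\kappa^2$ applied to the corresponding part of $Z$. $\square$

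\begin{lemma}\label{lem2}
The weights of a null channel are supported at the junctions, and the part at each junction is itself null. If the channel also vanishes on $\Sm_m$, so does each part.
\end{lemma}

\noindent\emph{Proof.} Put $\Pi_{ab}=\Omega^2\delta_{ab}+\partial_a\partial_b$ and
\begin{equation}
J_{ab}=\left(\Pi_{ac}\Pi_{bd}-\tfrac12\Pi_{ab}\Pi_{cd}\right)W_{cd}.
\end{equation}
On $|\bk|=\Omega$ the symbol of $J_{ab}$ is $\Omega^4$ times the transverse traceless part of $P_{ab}$, so it vanishes. The complement of finitely many segments in $\mathbb R^3$ is connected. By Lemma~\ref{lem1}, $J_{ab}=(\nabla^2+\Omega^2)Z_{ab}$ with $Z_{ab}$ supported on the segments.

Consider a small neighbourhood of a point of $I_j$ that is not a junction. Use Cartesian coordinates $(x,y,s)$ with the segment on the $s$ axis, and write $\delta_\perp=\delta(x)\delta(y)$. There
\begin{equation}
J_{ss}=\tfrac12(\partial_s^2+\Omega^2)^2w_j\;\delta_\perp,\qquad
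J_{xy}=\tfrac12(\partial_s^2-\Omega^2)w_j\;\partial_x\partial_y\delta_\perp .
\end{equation}
A distribution supported on the axis is locally a unique finite sum of transverse derivatives of $\delta_\perp$, with distributions in $s$ as coefficients \cite{Hormander}. The operator $\nabla^2+\Omega^2$ multiplies the terms of highest transverse order by $\partial_x^2+\partial_y^2$, and so raises that order by exactly two.

Since $J_{ss}$ has transverse order zero, $Z_{ss}=0$, and hence $(\partial_s^2+\Omega^2)^2w_j=0$. Since $J_{xy}$ has order at most two, $Z_{xy}=f(s)\delta_\perp$. The terms of order two then give
\begin{equation}
f\,(\partial_x^2+\partial_y^2)\delta_\perp=\tfrac12(\partial_s^2-\Omega^2)w_j\;\partial_x\partial_y\delta_\perp ,
\end{equation}
which forces $(\partial_s^2-\Omega^2)w_j=0$. The two equations for $w_j$ imply $4\Omega^4w_j=0$ in the neighbourhood.

Thus $W_{ab}$ is supported on the finite set of junctions, and the last part of Lemma~\ref{lem1} shows that each part is null. The channel vanishes on $\Sm_m$ exactly when the symbol of $\Pi_{ab}W_{ab}$ vanishes on $|\bk|=(\Omega^2-m^2)^{1/2}$. Applying Lemma~\ref{lem1} to this distribution gives the last claim. $\square$

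\subsection{Channels at one junction and proof of Theorem~\ref{thm2}}

Set $\Omega=1$ and put the junction at the origin. Each weight is now a finite combination of derivatives of a delta function. Hence $P_{ab}=\sum_jp_j(\bn_j\cdot\bk)\,n_j^an_j^b$ with polynomials $p_j$, the sum running over the lines through the junction. Choosing polynomials $g_j$ with $g_j''=p_j$, we have
\begin{equation}
P_{ab}=\frac{\partial^2G}{\partial k_a\partial k_b},\qquad G(\bk)=\sum_jg_j(\bn_j\cdot\bk).
\end{equation}
We may add any affine function to $G$, and the channel is trivial exactly when $G$ is affine.

On vectors tangent to the unit sphere, the Hessian of $G$ differs from the intrinsic Hessian of its restriction by a multiple of the metric. The channel is therefore null exactly when the intrinsic Hessian has no trace-free part. If $G_l$ are the spherical harmonic components of the restriction, Bochner's identity gives the squared $L^2$ norm of this trace-free part as $\frac12\sum_l(l-1)l(l+1)(l+2)\|G_l\|^2$. It vanishes exactly when $G$ agrees with an affine function on the sphere. A polynomial that vanishes on the sphere is divisible by $k^2-1$. After subtracting the affine function, the null channels are therefore precisely those with
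\begin{equation}
G=(k^2-1)\,U
\label{GU}
\end{equation}
for a polynomial $U$. The nontrivial ones have $U\neq0$.

The response to a scalar wave of unit amplitude is $\sigma=\mathcal LG$, where $\mathcal L=(\delta_{ab}-k_ak_b)\,\partial^2/\partial k_a\partial k_b$. With $\epsilon=1-k^2$ and $E=\bk\cdot\nabla_{\bk}$, the product rule gives
\begin{equation}
\sigma=\mathcal L\left[(k^2-1)U\right]=(4+2\epsilon)U+4\epsilon\,EU-\epsilon\,\mathcal LU .
\label{sigma}
\end{equation}

\noindent\emph{Proof of Theorem~\ref{thm2}.} By Lemma~\ref{lem2} the channel is a finite sum of junction parts, each vanishing on $\T$ and $\Sm_0$. For one such part, (\ref{sigma}) reduces to $\sigma=4U$ on the unit sphere, so $U=(k^2-1)U_1$. Substitute $U=-\epsilon U_1$ and $EU=2(1-\epsilon)U_1-\epsilon EU_1$, and use (\ref{sigma}) again for $\mathcal LU$. The terms linear in $\epsilon$ add up to $(-4+8-4)\epsilon U_1=0$, which leaves
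\begin{equation}
\sigma=\epsilon^2\left(\mathcal LU_1-8EU_1-12U_1\right).
\end{equation}
The polynomial in brackets is bounded on the unit ball. The position of each junction contributes only a phase, and summing over junctions proves the theorem. $\square$

\begin{lemma}\label{lem3}
Let $F$ be the homogeneous part of highest degree $\ell$ of the polynomial (\ref{GU}) for a nontrivial null channel. Then $\ell\ge2$, $F$ is divisible by $k^2$, and
\begin{equation}
F=\sum_jc_j\,(\bn_j\cdot\bk)^\ell\neq0 .
\label{F}
\end{equation}
If the channel also vanishes on $\Sm_m$ for some $0\le m<1$, then $F$ is divisible by $k^4$.
\end{lemma}

\noindent\emph{Proof.} Every homogeneous part of $G$ of degree at least two is a combination of powers of the $\bn_j\cdot\bk$. Also $F=k^2U_\nu$, where $U_\nu$ is the top part of $U$ and $\nu=\ell-2$. This proves the first statement.

Write $U_\nu=H+k^2U'$ with $H$ harmonic of degree $\nu$. On any sphere about the origin, $U-H$ contains only spherical harmonics of degree less than $\nu$. The map $U\mapsto\sigma$ commutes with rotations, so the component of $\sigma$ of harmonic degree $\nu$ comes from $H$ alone. Since $EH=\nu H$ and $\mathcal LH=-\nu(\nu-1)H$, Eq.~(\ref{sigma}) shows that on the sphere $k^2=1-m^2$ this component is
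\begin{equation}
\left[4+m^2(\nu+1)(\nu+2)\right]H .
\end{equation}
The bracket is positive. If $\sigma$ vanishes on this sphere, then $H=0$ and $F=k^4U'$. $\square$

\subsection{Counting the lines and proof of Theorem~\ref{thm1}}

Discard the terms of (\ref{F}) with $c_j=0$, and let $N'\le N$ be the number that remain. Their directions span $\mathbb R^3$. Otherwise $F$ would be independent of one Cartesian coordinate. That coordinate can always be given a complex value for which $k^2=0$, so $F$ would vanish identically. In particular $N'\ge3$.

Rotate the axes so that no $\bn_j$ is parallel to the third one, and define
\begin{equation}
\bk(\zeta)=\left(1-\zeta^2,\;i(1+\zeta^2),\;2\zeta\right),\qquad q_j(\zeta)=\bn_j\cdot\bk(\zeta).
\end{equation}
Then $\bk(\zeta)\cdot\bk(\zeta)=0$, and each $q_j$ has degree exactly two. The $q_j$ are pairwise coprime, because a common root would make $\bk(\zeta)$ a nonzero multiple of the real vector $\bn_i\times\bn_j$, whose square is not zero.

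Linear dependence among powers of binary quadratics has been studied by Reznick \cite{Reznick2}, and is closely related to spherical designs of harmonic index \cite{BOT}. We need only a Wronskian estimate of the kind used by Newman and Slater \cite{NS}. If $q_1^d,\dots,q_{N'}^d$ span a space of dimension $\rho\le d$, then
\begin{equation}
2N'(d-\rho+1)\le\rho\,(2d-\rho+1).
\label{wronski}
\end{equation}
Indeed, the Wronskian of a basis is a nonzero polynomial, and a change of basis multiplies it by a constant. Choosing a basis with distinct degrees, all at most $2d$, bounds its degree by the right side of (\ref{wronski}). Choosing a basis that contains $q_j^d$ shows that it is divisible by $q_j^{d-\rho+1}$. Coprimality then gives (\ref{wronski}). It also shows that $\rho\ge2$.

\medskip\noindent\emph{Proof of Theorem~\ref{thm1}(a).} Suppose $N\le3$ and there is a nontrivial null channel. By Lemma~\ref{lem2} there is one at a single junction, and Lemma~\ref{lem3} applies with $N'=3$. Since $k^2$ divides $F$, we have $\sum_jc_jq_j^\ell=0$. Thus $\rho=2$ for $d=\ell$, and (\ref{wronski}) reads $6(\ell-1)\le4\ell-2$. Hence $\ell=2$ and $F=\lambda k^2$ with $\lambda\neq0$.

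Let $B$ be the matrix with columns $\bn_j$ and let $C={\rm diag}(c_j)$. Then $BCB^T=\lambda I$, so $B^TB=\lambda C^{-1}$ is diagonal. The three cavities are orthogonal and pass through the junction. $\square$

\medskip\noindent\emph{Proof of Theorem~\ref{thm1}(b).} Suppose $N\le6$ and a nontrivial null channel vanishes on $\Sm_m$. By Lemmas~\ref{lem2} and \ref{lem3}, some junction has a form $F\ne0$ divisible by $k^4$, so $\ell\ge4$. Each component of $\nabla F$ is divisible by $k^2$, which gives
\begin{equation}
\sum_jc_j\,n_j^a\,q_j^{\ell-1}=0,\qquad a=1,2,3 .
\end{equation}
These three relations are independent because the $\bn_j$ span $\mathbb R^3$. With $d=\ell-1\ge3$ we therefore have $2\le\rho\le N'-3\le3$.

If $\rho=2$, then $N'\ge5$ and (\ref{wronski}) gives $10(d-1)\le4d-2$, which is false. So $\rho=3$ and $N'=6$. Now (\ref{wronski}) gives $12(d-2)\le6d-6$, that is, $d\le3$. Hence $\ell=4$, all six cavities pass through the junction, and $F=\lambda k^4$ with $\lambda\neq0$.

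It remains to identify the lines. This is the classical uniqueness of the six-term representation of $k^4$ \cite{DGS,Reznick1}, and we give the short argument since our $c_j$ may be complex. Put $N_j=\bn_j\bn_j^T$. The identity $F=\lambda k^4$ says that, for every symmetric matrix $A$,
\begin{equation}
\sum_{j=1}^6c_j\,\tr(N_jA)\,N_j=\frac\lambda3\left(2A+I\tr A\right).
\end{equation}
The right side is an invertible map on the six-dimensional space of symmetric matrices, so the $N_j$ form a basis. For $A=N_i/2-I/10$ the right side equals $\lambda N_i/3$. Comparing coefficients gives $(\bn_i\cdot\bn_j)^2=1/5$ for all $i\ne j$.

Take $\bn_1$ as the polar axis and orient the other five vectors so that $\bn_1\cdot\bn_j=1/\sqrt5$. The azimuths of any two of them differ by an angle $\psi$ with $\frac15+\frac45\cos\psi=\pm1/\sqrt5$, so $\psi=\pm72^\circ$ or $\pm144^\circ$. They form a regular pentagon, and the six lines are the diagonals of a regular icosahedron. $\square$

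\section{Error bounds for finitely many sensors}\label{AppB}

All waves considered have $|\bk|\le\Omega$, so $|h^{(p)}|\le\Omega^ph_*$ on each axis. Equation (\ref{solution}) gives $|u_\pm|\le h_*L/(1-r)$. Differentiating (\ref{eikonal}) gives $|u_\pm^{(p)}|\le\Omega|u_\pm^{(p-1)}|+\frac12\Omega^{p-1}h_*$. By induction,
\begin{equation}
|X^{(M+1)}|\le C_M\,\Omega^Mh_* .
\end{equation}
The error $e=X-\widehat X$ has $M+1$ zeros in $[0,L]$, and $e^{(M+1)}=X^{(M+1)}$. Fix $s$ and $p\le M$, multiply $e$ by a phase that makes $e^{(p)}(s)$ real, and take the real part. By Rolle's theorem its $p$th derivative has $M+1-p$ zeros. The Lagrange remainder formula then gives
\begin{equation}
|e^{(p)}(s)|\le C_M\,\Omega^Mh_*\,\frac{L^{M+1-p}}{(M+1-p)!}.
\end{equation}
By (\ref{inverse}) the errors in the profile and its second derivative are
\begin{equation}
h-\widehat h=-2e'-2i\gamma\Omega\,e(0)-2\Omega^2\int_0^se\,ds',\qquad h''-\widehat h''=-2e'''-2\Omega^2e' .
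\end{equation}
Inserting the bounds for $p=0,1,3$ and averaging over the cavities gives (\ref{bounds}).

For stability, take the nodes $s_i=\frac L2[1-\cos(i\pi/M)]$, $i=0,\dots,M$, the last of which is the end mirror. By (\ref{eikonal}) and (\ref{solution}), $\|X\|_{C^8}\le C\|h\|_{C^8}$ for any smooth profile. The coefficient of the Chebyshev polynomial $T_n$ in the expansion of $X$ is therefore at most $C'(1+n)^{-8}\|h\|_{C^8}$. Interpolation at these nodes replaces $T_n$ by some $T_{n'}$ with $n'\le n$, and $\|T_{n'}\|_{C^3}\le C''(1+n)^6$ by Markov's inequality. Since $\sum_n(1+n)^{-2}$ converges, $\|\widehat X\|_{C^3}$ is bounded by a multiple of $\|h\|_{C^8}$ independent of $M$. The same bound follows for $\widehat{\mathsf S}$ and $\widehat{\mathsf D}$.

\end{document}
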